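\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sm}{\setminus}
\newcommand{\e}{\varepsilon}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Ort}{{\rm O}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Spin}{{\rm Spin}}

\begin{document}

\title{The blocks of the symplectic and orthogonal Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the blocks of the symplectic Schur algebra $S_0(n,r)$ and the orthogonal Schur algebra $S_1(n,r)$ in characteristic $p>0$, for all $n$, $r$ and $p$. Donkin and Tange did this when $n$ is large relative to $r$, and both $r$ and the residue of $n$ are small relative to $p$. For odd $p$ the answer is given by an explicit finite graph, read off from an abacus with $p^{d+1}$ runners, where $p^d$ is the largest power of $p$ dividing $\lambda+\rho$. For $p=2$ the blocks are the restrictions of those of the group. We also extend the comparison with the blocks of the Brauer algebra to arbitrary rank.
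\end{abstract}

\maketitle

\section*{Introduction}
The blocks of a semisimple algebraic group in characteristic $p$ were found by Donkin \cite{Don1}, who also showed that the blocks of the classical Schur algebra are the restrictions of those of $\GL_n$ \cite{Don2}. For other classical groups, truncation to degree $r$ can break up a block. De Visscher \cite{DeV} showed this for the symplectic Schur algebra, disproving a conjecture of Renner. Here we determine the blocks of the symplectic Schur algebra $S_0(n,r)$ and the orthogonal Schur algebra $S_1(n,r)$ in every rank, every degree and every positive characteristic.

The closest earlier work is that of Donkin and Tange \cite{DT}. In the stable range, that is $n\ge2r$ for $S_0(n,r)$ and $n>2r$, $p\ne2$ for $S_1(n,r)$, they proved that the block relation is that of the Brauer algebra $B_r(\mp n)$. They described it when, in addition, $|\delta|+2r<p/2$, where $\delta$ is the residue of $\mp n$ of least absolute value. Li and Tange \cite{LT} extended the underlying sum formula to $p$-cores, and found the decomposition numbers of $\Sp_n$ when $p$ exceeds the greatest hook length. For the Brauer algebra, Cox, De Visscher and Martin \cite{CdVM} proved that the orbits of an affine Weyl group of type $D$ are unions of blocks, and King \cite{King} proved that they become single blocks as $r\to\infty$. Outside the stable range the Brauer algebra no longer determines the blocks. Higher powers of $p$ enter, and for $\Ort_n$ one must also distinguish a module from its twist by the determinant.

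In Section~\ref{s.prelim} we reduce the problem to the coefficients in the Jantzen sum formula. This approach to blocks is that of Lyle and Mathas \cite{LM} and Mathas and Soriano \cite{MS} in type $A$. For the disconnected group $\Ort_n$ we pass to a spin group, using the Howe duality of Adamovich and Rybnikov \cite{AR}. Jantzen filtrations were studied in connection with this duality by McNinch \cite{McN}.

In Section~\ref{s.jantzen} we decide which coefficients are nonzero. The cancellations found in \cite[Sect.~3]{DT} and \cite{LT} are special cases.

In Section~\ref{s.abacus} we attach to a partition a list of integers, its levels, and a vector of parities, its type. We define a graph $\Gamma$ on the types by two inequalities, \eqref{eq.pair} and \eqref{eq.single}, and prove a linkage principle. The abacus with paired runners comes from \cite{CdVM}, and moves of two beads on it were used in \cite{King}. Our abacus has $p^{d+1}$ runners, where $p^d$ is the largest power of $p$ dividing $\lambda+\rho$.

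Section~\ref{s.odd} contains the main result, Theorem~\ref{thm.main}: for odd $p$, two partitions are in the same block precisely when their levels agree and their types lie in the same component of $\Gamma$. Whatever $r$ is, it suffices to consider at most $2^{1+\min(m,(p-1)/2)}$ vertices, where $m=\lfloor n/2\rfloor$. We do not give a closed formula for the components in general. The group $\Ort_2$ and certain weights of $\Ort_4$ behave differently. They are treated in Section~\ref{s.two}, together with characteristic $2$.

In Section~\ref{s.compare} we compare our blocks with those of the Brauer algebra and of the group. For odd $p$, the hypothesis $r\le m$ of \cite[Thm.~5.1(i)]{DT} can be replaced by $r<(p-1)\binom{m+1}{2}+2p$, and this bound is sharp. If $p$ does not divide $\lambda+\rho$, no bound is needed.

Our references for reductive groups, quasihereditary algebras and the abacus are \cite{Jan}, \cite[Appendix]{Don3} and \cite[2.7]{JK}.

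\section{Preliminaries}\label{s.prelim}
\subsection{The symplectic and orthogonal Schur algebras}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $\nu$ be the $p$-adic valuation. Until the end of Section~\ref{s.odd} we assume that $p$ is odd, except in Subsection~\ref{ss.adjacent} and Lemma~\ref{lem.coeff}. We put $\mb N=\{0,1,2,\ldots\}$ and write
$$s\preceq t\quad\text{if}\quad t-s\in2\mb N.$$

Let $n\ge2$, $m=\lfloor n/2\rfloor$, $r\ge0$ and $E=k^n$. The group $G$ is either $\Sp_n$ (type $C$) or $\Ort_n$ (type $B$ for $n$ odd, type $D$ for $n$ even), for a form which pairs the basis vector $e_j$ with $e_{n+1-j}$. Let $S$ be the span of the image of $G$ in $\End(E^{\otimes r})$. Thus $S=S_0(n,r)$ for $\Sp_n$ and $S=S_1(n,r)$ for $\Ort_n$.

A partition $\lambda$, with transpose $\lambda'$, is {\it admissible} if $\lambda'_1\le m$ in type $C$, and if $\lambda'_1+\lambda'_2\le n$ in types $B$ and $D$. For such $\lambda$ put
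$$v_\lambda=\bigotimes_j(e_1\wedge\cdots\wedge e_{\lambda'_j})\in{\textstyle\bigwedge^{\lambda'}}E=\bigotimes_j{\textstyle\bigwedge^{\lambda'_j}}E.$$
The $G$-module generated by $v_\lambda$ has a simple head $L(\lambda)$, and every simple rational $G$-module arises once in this way. For $\Ort_n$ this follows from highest weight theory for $\SO_n$ and Clifford theory, and tensoring with $\det$ replaces $\lambda'_1$ by $n-\lambda'_1$. Let $\Lambda$ be the set of admissible partitions with $|\lambda|\preceq r$.

\begin{lem}
The simple $S$-modules are the $L(\lambda)$, $\lambda\in\Lambda$.
\end{lem}
\begin{proof}
In type $C$, $S$ is the generalized Schur algebra of the saturated set $\Lambda$; see \cite[1.1]{DT}. Let $G=\Ort_n$. If $\lambda\in\Lambda$, then $\bigwedge^{\lambda'}E$ is a quotient of $E^{\otimes r}$, by contraction and multiplication. For the converse let $\lambda$ be admissible and put $j=\min(\lambda'_1,n-\lambda'_1)$. Consider the diagonalizable subgroup $(k^\times)^j\times\{\pm1\}^{n-2j}$ of $\GL_j\times\Ort_{n-2j}$. Its first factor acts on $v_\lambda$ by $(\lambda_1,\ldots,\lambda_j)$. Its second factor acts trivially if $j=\lambda'_1$, and by the determinant otherwise. This character occurs in $E^{\otimes r}$ only if $|\lambda|\preceq r$.
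\end{proof}

\subsection{Adjacent weights}\label{ss.adjacent}
Consider a connected reductive group with Weyl group $W$. For a weight $z$ write $[z]$ for the Weyl character $\chi(z-\rho)$, so that $[wz]=\det(w)[z]$ for $w\in W$. Let $\lambda$ be dominant and $z=\lambda+\rho$. In the sum formula \cite[II.8.19]{Jan} we combine the terms which are exchanged by the reflection $s_\alpha$. This gives
\begin{equation}\label{eq.jsf}
\sum_{i>0}{\rm ch}\,\Delta(\lambda)^i=\sum_{\alpha>0}\ \sum_{0<s<\la z,\alpha^\vee\ra/2}\big(\nu(\la z,\alpha^\vee\ra-s)-\nu(s)\big)[z-s\alpha],
\end{equation}
where $s$ runs over integers. A term is unchanged if $s$ is replaced by $\la z,\alpha^\vee\ra-s$. For $\mu$ dominant let $J_{\lambda\mu}$ be the coefficient of $\chi(\mu)$ in \eqref{eq.jsf}. We call $\lambda$ and $\mu$ {\it adjacent} if $J_{\lambda\mu}$ or $J_{\mu\lambda}$ is nonzero. If $\lambda-\mu$ is in the root lattice, then \eqref{eq.jsf} shows that $J_{\lambda\mu}$ does not change when $\lambda+\rho$ and $\mu+\rho$ are both multiplied by $p$.

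\begin{lem}[cf.~\cite{LM}]\label{lem.adjacent}
Let $\pi$ be a finite set of dominant weights containing every dominant weight which lies between two of its elements. On $\pi$, adjacency generates the same equivalence relation as the condition $[\Delta(\lambda):L(\mu)]\ne0$.
\end{lem}
\begin{proof}
Consider $J$ and the unitriangular decomposition matrix $D$, both indexed by $\pi$. By \eqref{eq.jsf} and the hypothesis, $(JD)_{\lambda\mu}\ne0$ if and only if $\lambda\ne\mu$ and $D_{\lambda\mu}\ne0$. So if $D$ is block diagonal for some partition of $\pi$, then so are $JD$ and $J=(JD)D^{-1}$. If $J$ is block diagonal, then so is $D$, by induction on the row index.
\end{proof}

\subsection{Howe duality}
Let $G=\Ort_n$, $n\ge3$, and choose $N\ge\max(r,4)$. We use the following result of Adamovich and Rybnikov \cite{AR}; see also \cite[Sect.~5]{BT}. The group $\Spin_{2N}$ acts on
$$M={\textstyle\bigwedge}(E\otimes k^N)=\bigoplus_{\alpha\in\mb N^N}{\textstyle\bigwedge^\alpha}E,$$
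commuting with $G$, and $\bigwedge^\alpha E$ is the weight space of weight $(\frac n2-\alpha_N,\ldots,\frac n2-\alpha_1)$. The dominant weights of $M$ form a saturated set. They are the weights
$$\lambda^\dagger=(\tfrac n2-\lambda'_N,\ldots,\tfrac n2-\lambda'_1),\qquad\lambda\text{ admissible},\ \lambda_1\le N,$$
and $v_\lambda$ is a highest weight vector of weight $\lambda^\dagger$. The generalized Schur algebra $R$ of this set maps isomorphically onto $\End_G(M)$.

In types $B$ and $D$ we call $\lambda$ and $\mu$ {\it adjacent} if $\lambda^\dagger$ and $\mu^\dagger$ are adjacent for $\Spin_{2N}$. In type $C$ we use adjacency for $\Sp_n$ itself.

\begin{prop}\label{prop.blocks}
If $G\ne\Ort_2$, then the block relation of $S$ on $\Lambda$ is generated by adjacency.
\end{prop}
\begin{proof}
In type $C$ this follows from Lemma~\ref{lem.adjacent}. Let $G=\Ort_n$ and let $\xi\in R$ be the projection onto the sum $M_r$ of the $\bigwedge^\alpha E$ with $|\alpha|\preceq r$. Then $\xi R\xi=\End_G(M_r)$. Adding a positive root lowers the degree $|\alpha|$ by $0$ or $2$. So the simple $R$-modules not killed by $\xi$ are labelled by $\Lambda^\dagger$, and this set is cosaturated. Hence $\xi R\xi$ is quasihereditary, and its decomposition numbers are those of $\Spin_{2N}$ on $\Lambda^\dagger$ \cite[A3]{Don3}. By Lemma~\ref{lem.adjacent} its block relation is generated by adjacency.

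The $G$-module $M_r$ is a sum of quotients of $E^{\otimes r}$ and has $E^{\otimes r}$ as a summand. Therefore the centre of $S$ embeds in that of $\xi R\xi$, and a central element of $\xi R\xi$ is determined by its restriction to $E^{\otimes r}$. This restriction commutes with $\End_G(E^{\otimes r})$, so it lies in $S$ by the double centralizer theorem \cite[Thm.~1.2]{DH}. Thus the two centres coincide. A central idempotent acts on the indecomposable $G$-module generated by $v_\lambda$ as a scalar. Since $v_\lambda$ is also a highest weight vector for $\Spin_{2N}$, it acts by that scalar on both $L(\lambda)$ and the simple $\xi R\xi$-module with label $\lambda^\dagger$.
\end{proof}

\section{The coefficients in the Jantzen sum formula}\label{s.jantzen}
Consider a root system of type $C_N$ or $D_N$ and a dominant weight $\lambda$. Let $Z$ be the set of absolute values of the entries of $\lambda+\rho$ and let $\sigma$ be the sign of the last entry. We write $\lambda=Z^\sigma$, with the convention that $Z^+=Z^-$ in type $C_N$ or if $0\in Z$.

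\begin{lem}\label{lem.coeff}
Let $Z$ and $Y$ be two such sets in the same coset of $\mb Z$.
\begin{enumerate}[{\rm(i)}]
\item If $Z^\sigma$ and $Y^\tau$ are adjacent, then $Z\sm Y$ has one or two elements.
\item If it has two elements, then they are adjacent if and only if one can write $Z\sm Y=\{|a|,|b|\}$ and $Y\sm Z=\{|a'|,|b'|\}$ with
$$a+b=a'+b',\qquad\nu(a-a')\ne\nu(a-b'),$$
and, in type $D_N$ with $0\notin Z\cup Y$, also $\sigma\tau aba'b'>0$.
\item Suppose $Z\sm Y=\{a\}$ and $Y\sm Z=\{a'\}$ with $a>a'$. Put $c=(a+a')/2$ and $c'=(a-a')/2$. Up to a common sign, the terms of \eqref{eq.jsf} for $Z^\sigma$ which involve $Y^\pm$ are
\begin{align*}
(\nu(c')-\nu(2c))\,&\chi(Y^\sigma)&&\text{if }c\in Z\cap Y,\\
\pm(\nu(c)-\nu(2c'))\,&\chi(Y^{-\sigma})&&\text{if }c'\in Z\cap Y\text{ and }c'\ne c,\\
(\nu(c)-\nu(c'))\,&\chi(Y^\sigma)&&\text{in type }C_N\text{ if }c\in\mb Z.
\end{align*}
The sign in the second line is $-$ in type $C_N$ and $+$ in type $D_N$.
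\end{enumerate}
\end{lem}
\begin{proof}
Using the diagram automorphism of $D_N$ we may assume that $\sigma=+$. We index the coordinate vectors $\e_a$ by the entries $a$ of $z=Z^++\rho$. Every term of \eqref{eq.jsf} changes at most two entries and decreases the norm. This gives (i).

(ii). Let $a>b$ and $a'>b'$ be the elements of $Z\sm Y$ and $Y\sm Z$. A relevant term has $\alpha=\e_a-\eta\e_b$, $\eta=\pm1$, and replaces $(a,\eta b)$ by $(a-s,\eta b+s)$. As $0<s<(a-\eta b)/2$, this pair is $(a',\eta'b')$ for a sign $\eta'$. So the terms come from the relations $a+\eta b=a'+\eta'b'$ with $a>a'$, and have coefficient $\pm(\nu(a-\eta'b')-\nu(a-a'))$. Two such relations can hold only if $b'=0$ or $b=0$. In the first case they describe the same term. In the second they give one term for each of the distinct weights $Y^\pm$. So nothing cancels.

(iii). The long root $2\e_a$, with $s=c'$, gives the third term. Any other term has a root involving $\e_a$ and $\e_b$, $b\in Z\cap Y$, and gives a relation $a\pm b=\pm a'\pm b$. This forces $\alpha=\e_a+\e_b$ and $b\in\{c,c'\}$. For $b=c$ and $s=c'$, the pair $(a,c)$ becomes $(c,a')$ with coefficient $\nu(2c)-\nu(c')$, and we transpose the two entries. For $b=c'$ and $s=2c'$, the pair $(a,c')$ becomes $(a',-c')$ with coefficient $\nu(c)-\nu(2c')$. If $c=c'$, these are the same term.
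\end{proof}

We now return to $G$. Put $\theta=1,\frac12,0$ in types $C,B,D$ respectively, $\Omega=\theta+\mb Z$ and $P=\theta+\mb N$. The {\it beads} of an arbitrary partition $\lambda$ are the numbers $\lambda_j-j+m+\theta$, $j\ge1$. The other elements of $\Omega$ are its {\it holes}.

A {\it configuration} is a subset $x$ of $P$ with $m$ elements. We identify it with the partition whose set of beads is $x\cup(\Omega\sm P)$, and write $|x|$ for the size of that partition. So the configurations are the partitions $\lambda$ with at most $m$ parts, and $x$ is the set of entries of $\lambda+\rho$.

Put $x^+=x$. In type $C$ put $x^-=x$ as well. In types $B$ and $D$ let $h$ be the least hole of $x$, and obtain $x^-$ by moving this hole to $-h$. Then
$$|x^-|=|x|+2h.$$
In these types the holes of $\lambda$ are $h_j=\frac n2+j-1-\lambda'_j$, $j\ge1$, and $\lambda$ is admissible if and only if $h_1+h_2>0$. So the admissible partitions are the $x^\pm$, and $L(x^-)=L(x^+)\otimes\det$. Moreover $\lambda^\dagger+\rho=(h_N,\ldots,h_1)$ for $\Spin_{2N}$. Thus $(x^\sigma)^\dagger=Z^\sigma$, where $Z$ consists of the first $N$ holes of $x$.

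We say that configurations $x$ and $y$ are joined by an {\it even link} if $x^\sigma$ is adjacent to $y^\sigma$ for both signs, and by an {\it odd link} if $x^\sigma$ is adjacent to $y^{-\sigma}$ for both signs. Let $q>1$ be a power of $p$. For $a,b\in\frac12\mb Z$ we write $a\equiv b$, with no modulus, if $\nu(a-b)\ge\nu(q)$. Lemma~\ref{lem.coeff} yields two kinds of link.
\begin{enumerate}
\item[(M1)] Let $|a|,|b|$ be distinct elements of $x$, with $a\not\equiv b$. Let $s\in q\mb Z$ be such that $|a+s|$ and $|b-s|$ are distinct holes. Moving the two beads to these holes is a link. Its parity is that of the number of negative terms among $a,b,a+s,b-s$. If one of these is zero, it has both parities.
\item[(M2)] Move $a\in x$ to a hole $a'$, and suppose that exactly one of $c=(a+a')/2$ and $c'=|a-a'|/2$ is $\equiv0$. In type $C$ this is a link if and only if $c$ and $c'$ are both beads or both holes. In types $B$ and $D$ it is an even link if $c$ is a hole, and an odd link if $c'$ is a hole, unless $0$, $c$ and $c'$ are all holes.
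\end{enumerate}
In (M2) neither $c$ nor $c'$ equals $a$ or $a'$, since $p$ is odd and $\nu(c)\ne\nu(c')$.

\section{The abacus and a linkage principle}\label{s.abacus}
The {\it runners} are the cosets of $q\mb Z$ in $\Omega$. Only the runner $q\Omega$ equals its own negative, and we call it {\it class $0$}. Put
$$I=\{i\in\Omega\mid0<i<q/2\}.$$
For $i\in I$, {\it class $i$} is the union of the runners through $i$ and $-i$. It has one element in each interval $(jq/2,(j+1)q/2)$, $j\in\mb Z$, and consecutive elements lie on opposite runners.

Sliding the beads of a partition $\lambda$ down their runners, towards $-\infty$, gives its {\it core}. The number of steps is the {\it weight} $w(\lambda)$, and $w_i(\lambda)$ is the number of steps in class $i$. Let $f,f'$ be the lowest holes of the core on the two runners of class $i$, with $f=f'$ if $i=0$. The {\it levels} $n_i$ of $\lambda$, $i\in I\cup\{0\}$, are defined by
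$$f+f'=(n_i+1)q.$$
They do not change when a bead moves within its class. For $\lambda=x^\pm$ we get
$$n_i=\#\{a\in x\mid a\equiv\pm i\}\quad(i\in I),\qquad n_0=2\,\#\{a\in x\mid a\equiv0\}+2\theta-1.$$

Fix the levels. For $i\in I$, the elements of class $i$ nearest to $n_iq/2$ are $A_i^\pm=(n_iq\pm\gamma_i)/2$, where
$$\gamma_i=\begin{cases}2i&\text{if $n_i$ is even,}\\q-2i&\text{if $n_i$ is odd.}\end{cases}$$
We have $0<\gamma_i<q$ and
\begin{equation}\label{eq.parity}
\gamma_i\equiv n_i+n,\qquad n_0\equiv n+1\pmod2.
\end{equation}
Let $\kappa_\emptyset$ be the core whose beads in class $i$ are the elements below $n_iq/2$, for all $i\in I\cup\{0\}$. For $U\subseteq I$ obtain the core $\kappa_U$ by moving the bead $A_i^-$ to $A_i^+$ for each $i\in U$. Thus $|\kappa_U|=|\kappa_\emptyset|+\sum_{i\in U}\gamma_i$.

If $\lambda$ has the given levels, its core arises from $\kappa_\emptyset$ by transferring $t_i\in\mb Z$ beads from the runner of $A_i^-$ to that of $A_i^+$, for each $i\in I$. Adding up the displacements gives
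$$|\lambda|=|\kappa_\emptyset|+\sum_{i\in I}\big(t_i\gamma_i+qt_i(t_i-1)\big)+qw(\lambda).$$
The {\it type} of $\lambda$ is $U(\lambda)=\{i\in I\mid t_i\text{ is odd}\}$. Among the integers $t_i$ of a given parity, the $i$-th summand is least at $0$ or $1$. Hence $|\kappa_{U(\lambda)}|+qw(\lambda)\preceq|\lambda|$. Put
$$\omega(U)=\max\{w\in\mb Z\mid|\kappa_U|+qw\preceq r\}.$$
Then
\begin{equation}\label{eq.weight}
w(\lambda)\preceq\omega(U(\lambda))\quad\text{whenever}\quad|\lambda|\preceq r.
\end{equation}

Put $\epsilon=1$ for $\Sp_n$ and $\epsilon=-1$ for $\Ort_n$. The {\it graph $\Gamma$} of the given levels has as vertices the subsets $U\subseteq I$ with $\omega(U)\ge0$. Two vertices $U,V$ are joined when their symmetric difference satisfies one of
\begin{align}
U\triangle V&=\{i,j\},\ i\ne j,&&\text{and}&\omega(U)+\omega(V)&\ge|n_i-n_j|,\label{eq.pair}\\
U\triangle V&=\{i\}&&\text{and}&\omega(U)+\omega(V)&\ge\epsilon(n_i-n_0).\label{eq.single}
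\end{align}

By {\it particles} we mean beads in type $C$ and holes in types $B$ and $D$. An {\it elementary move} replaces two particles $a,b$ by two elements $a',b'$ of $\Omega$, distinct from each other and from the remaining particles. It is required that $a\equiv a'$ and $b\equiv b'$ (first kind), or that $a+a'=b+b'\equiv0$ (second kind).

\begin{lem}\label{lem.elementary}
Let $\lambda,\mu$ be partitions, not necessarily admissible, with $|\lambda|,|\mu|\preceq r$. If they differ by an elementary move, then their levels agree and their types are equal or joined in $\Gamma$.
\end{lem}
\begin{proof}
The levels clearly agree. The types agree unless the move is of the second kind and $a,b$ lie in different classes $i,j$. In that case write $a+a'=lq$. A runner has weight at least $t$ if it has a bead $t$ steps above the top bead of its core, or a hole $t$ steps below the lowest hole of its core.

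Suppose $i\ne0$. In class $i$ one bead moves, from $e$ to $e'=lq-e$ say. In the core of $\lambda$ let $A$ be the top bead on the runner of $e$, and $A'$ the lowest hole on that of $e'$. Then $A+A'=n_iq$. In the core of $\mu$, $A$ is the lowest hole and $A'$ is the top bead of these runners. Therefore
$$w_i(\lambda)+w_i(\mu)\ge(|e-A|+|e'-A'|)/q\ge|l-n_i|.$$
The same holds for $j$ if $j\ne0$. In class $0$ both cores have top bead $(n_0-1)q/2$ and lowest hole $(n_0+1)q/2$. So if $j=0$, the particles $b$ and $b'$ give
$$w_0(\lambda)+w_0(\mu)\ge\epsilon(l-n_0)+1.$$
Adding the estimates for $i$ and $j$ and using \eqref{eq.weight}, we obtain \eqref{eq.pair} or \eqref{eq.single}.
\end{proof}

Assume $G\ne\Ort_2$. The {\it depth} of an admissible partition $\lambda=x^\pm$ is
$$d(\lambda)=\min\{\nu(a)\mid a\in x\}.$$
For $q=p^{d(\lambda)+1}$, all admissible partitions with the same levels as $\lambda$ have the same depth.

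\begin{prop}\label{prop.linkage}
Let $\lambda,\mu\in\Lambda$ be in the same block and put $q=p^{d(\lambda)+1}$. Then $\lambda$ and $\mu$ have the same levels, and their types lie in the same component of $\Gamma$.
\end{prop}
\begin{proof}
We may assume that $\lambda=x^\sigma$ and $\mu=y^\tau$ are adjacent. By Lemma~\ref{lem.coeff}, either $a-a'$ and $a-b'$, or $c$ and $c'$, have different valuations, where we name the elements so that $|a|,|b|\in x$. The first two numbers have sum $a-b$, and $a=c\pm c'$. So the smaller valuation is at least $d(\lambda)$, and
\begin{equation}\label{eq.divisible}
\text{the number with the larger valuation is }\equiv0.
\end{equation}
We now join $\lambda$ and $\mu$ by elementary moves through partitions of size $\preceq r$. From here on we may interchange $\lambda$ and $\mu$.

Let $G=\Sp_n$ and suppose that two beads move. By \eqref{eq.divisible} we may assume that $a-a'=b'-b\equiv0$. If $aa'$ and $bb'$ have the same sign, passing to absolute values gives an elementary move. Otherwise we can rename the absolute values so that $a,b\in x$, $a',b'\in y$ and $b'-b=a+a'\equiv0$. First replace the beads $-a',0$ by $a',0$. This gives a partition of size $|x|+2a'=|y|$. Then replace $a,b$ by $-a',b'$.

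Suppose that one bead moves, from $a$ to $a'>a$. If $c'\equiv0$ this is a move of the first kind. If $c\equiv0$ and $c\in x$ it is one of the second kind, with $b=b'=c$. Otherwise $c\equiv0$ and $c'$ is a hole, by (M2). Replace $-c',0$ by $c',0$, which gives size $|y|$, and then replace $a,c'$ by $-c',a'$.

Now let $G=\Ort_n$ and $\lambda^\dagger<\mu^\dagger$. Put $z=\mu^\dagger+\rho$ and $H=\lambda^\dagger+\rho$. Some nonzero term of \eqref{eq.jsf} has $w(z-s\alpha)=H$ with $w\in W$. Put $\beta=w\alpha$. Then $\la H,\beta\ra=\la z,\alpha\ra-2s>0$, so $\beta$ is positive, and $wz=H+s\beta$. By \eqref{eq.divisible}, $q$ divides $s$ or $s+\la H,\beta\ra$. Hence replacing the first $N$ holes of $\lambda$ by the entries of $wz$ is an elementary move. It lowers the size by $0$ or $2s$. As long as two holes have negative sum, change the signs of both. This is a move of the second kind which lowers the size by an even number. The process ends at $\mu$.
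\end{proof}

\section{The blocks in odd characteristic}\label{s.odd}
Call $\lambda=x^\pm$ {\it exceptional} if $G=\Ort_2$, or if $G=\Ort_4$ and $x=\{a,b\}$ with $\nu(a+b)\ne\nu(a-b)$.

\begin{thm}\label{thm.main}
Let $p$ be odd, let $\lambda,\mu\in\Lambda$ with $\lambda$ not exceptional, and put $q=p^{d(\lambda)+1}$. Then $\lambda$ and $\mu$ are in the same block of $S$ if and only if they have the same levels and $U(\lambda)$ and $U(\mu)$ lie in the same connected component of $\Gamma$.
\end{thm}

One implication is Proposition~\ref{prop.linkage}. For the other we need three lemmas. In this section all configurations have the levels of $\lambda$. Each of them has an element outside class $0$. In type $D$, a configuration contained in one class has $m\ge3$, because $\lambda$ is not exceptional.

Put $I_+=\{i\in I\mid n_i>0\}$. The type of a configuration is a subset $U$ of $I_+$, and for such $U$ the core $\kappa_U$ is a configuration. It contains the first $n_i-1$ positive elements of class $i$. A configuration of type $U$ is {\it reduced} if its core is $\kappa_U$ and its weight is at most $1$.

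\begin{lem}\label{lem.reduce}
Let $x,y$ be configurations of the same type $U$, with $y$ reduced and $|x|-|y|$ even. Then $x$ and $y$ are joined by a chain of even links through configurations of size $\preceq|x|$.
\end{lem}
\begin{proof}
(a). Suppose that $x$ meets at least two runners. By (M1), lowering a bead by one step and raising the top bead of another runner which meets $x$ by one step is an even link. Choose two runners meeting $x$. We can transfer all the weight of the first to the second, and then all the weight to the top bead of the first. So all configurations with the same core and weight as $x$ are joined without changing the size.

A configuration on one runner, of weight at most $1$, is determined by its core and weight. So the lemma holds for reduced $x$. For other $x$ it suffices to lower the size by an even number while keeping the type.

(b). Suppose that the core of $x$ is not $\kappa_U$, so that some $t_i\notin\{0,1\}$. Then, on one runner of class $i$, the top two beads of the core both have a hole as predecessor in the class. By (a) we may assume that the opposite runner has no weight. Then the top two beads $a,b$ of $x$ on the first runner also have holes as predecessors, say $a-t$ and $b-t$. Since $a+b-t\equiv0$ and $a\not\equiv-b$, the move
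$$(a,-b)\longmapsto(-(b-t),a-t)$$
is an even link by (M1). It lowers the size by $2t$ and keeps the type.

(c). Suppose that the core is $\kappa_U$ and the weight is $w\ge2$. If $x$ meets two different classes, use (a) to arrange that top beads $a,b$ in these classes have been raised by $w-1$ steps and one step. Then apply (M1) in the form $(a,-b)\mapsto(a-q,-b+q)$.

Otherwise $x$ lies in one class $i\in I$. Consider types $B$ and $C$. If $x$ meets both runners, we may assume by (a) that one top bead $a$ carries all the weight. If it meets only one, then $m\le2$. For $m=2$ the core is then $\{i,i+q\}$, and the move in (b) applies unless the top bead again carries all the weight. So we may assume that $a-q$ and $a-2q$ are holes. Moving $a$ to $a-2q$ is an even link by (M2), with $c=a-q$ and $c'=q$. Here $c'$ is a hole in type $C$.

In type $D$ we have $m\ge3$, so $x$ meets both runners and has two elements on one of them. By (a) we may assume that the top two beads of this runner have each been raised by one step, and that the remaining weight is on the other runner. Move the top bead $a$ to the hole $a-2q$. Now $c=a-q$ is a bead and $c'=q$ is a hole, so this is a link. It has both parities, because $0$ is a hole.
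\end{proof}

\begin{lem}\label{lem.oddlink}
Let $U,V\subseteq I_+$ with $U\triangle V=\{i\}$, and let $w,w'\in\mb N$ with $n_i\preceq w+w'$. Then there is an odd link between configurations $x,y$ with cores $\kappa_U,\kappa_V$ and with $w(x)\preceq w$, $w(y)\preceq w'$.
\end{lem}
\begin{proof}
As $n_i\ge1$, we may lower $w$ and $w'$ by even numbers until $w+w'=n_i$. Let $\kappa_V$ arise from $\kappa_U$ by moving $A$ to $A'$. The nonzero numbers $A-w'q$ and $A'-wq$ have sum zero, so by symmetry we may assume that $a'=A'-wq>0$. The configuration $x=(\kappa_U\cup\{A'\})\sm\{a'\}$ has core $\kappa_U$ and weight $w$.

If $x$ meets a runner other than that of $A$, let $b$ be its top bead. Then $(A,b)\mapsto(-a',b+w'q)$ is an odd link by (M1); note that $b+w'q=b+A+a'>a'$. The result has core $\kappa_V$ and weight $w'$.

Otherwise $w=0$ and $w'=n_i=m\le2$, so the type is $B$ or $C$. Move $A$ to $A'+mq$. Here $c'=A'$ is a hole, and $c=mq$ is a hole in type $C$. So (M2) applies.
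\end{proof}

\begin{lem}\label{lem.sign}
Let $G=\Ort_n$ and let $x$ be a configuration whose least hole $h$ is positive and not in $I\sm I_+$. Then there is an odd link from $x$ to a configuration of size $|x|\pm2h$.
\end{lem}
\begin{proof}
If $h\equiv0$, or if all elements of $x$ are $\equiv-h$, let $a$ be the largest element of $x$ outside class $0$. Move it to $a+2h$ and apply (M2) with $c'=h$.

In the remaining cases $h\not\equiv0$, and $x$ meets the class of $h$ by hypothesis. If some $a\in x$ is $\equiv-h$, let $b\in x$ be the top bead of another runner and apply (M1) to $(a,b)\mapsto(-h,a+b+h)$. If there is no such $a$, then $h<q/2$ by the minimality of $h$, and some $a\in x$ is $\equiv h$. Then $a-2h\ge q-h$ is a hole. Move $a$ there and apply (M2) with $c'=h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
For a vertex $U$ of $\Gamma$ put $U_+=U\cap I_+$ and
$$\sigma(U)=(-1)^{\#(U\sm I_+)},\qquad g(U)=\sum_{j\in U\sm I_+}2j=|\kappa_U|-|\kappa_{U_+}|.$$
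Let $\mc X(U)$ be the set of partitions $x^{\sigma(U)}$, where $x$ is a configuration of type $U_+$ with $|x|+g(U)\preceq r$. In particular, $x$ may have core $\kappa_{U_+}$ and any weight $\preceq\omega(U)$. Every $j\in I\sm I_+$ is a hole of every configuration $z$, so $|z^{\sigma(U)}|\preceq|z|+g(U)$. By Lemma~\ref{lem.reduce}, $\mc X(U)$ is therefore a subset of $\Lambda$ which lies in a single block $\mc B(U)$.

We claim that $\mc B(U)=\mc B(V)$ if $U$ and $V$ are joined in $\Gamma$. Put $w=\omega(U)$, $w'=\omega(V)$, $\kappa=\kappa_{U_+}$ and $\kappa'=\kappa_{V_+}$. For $i\in(U\triangle V)\cap I_+$ let $A_i$ be the one of $A_i^\pm$ which lies in $\kappa$, and let $A_i'$ be the other. By \eqref{eq.parity}, $w+w'$ has the parity of $n_i+n_j$ in case \eqref{eq.pair}, and that of $n_i+n$ in case \eqref{eq.single}. Both $|\kappa_U|+qw$ and $|\kappa_V|+qw'$ lie in $(r-2q,r]$. So if $U\triangle V=\{i\}\subseteq I_+$, then
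\begin{equation}\label{eq.close}
|A_i-A_i'+(w-w')q|<2q.
\end{equation}

{\it Case 1: $U\triangle V=\{i,j\}$.} If $i,j\notin I_+$, one of $\mc X(U)$, $\mc X(V)$ contains the other. If exactly one of them is in $I_+$, use Lemma~\ref{lem.oddlink}. If both are, then \eqref{eq.pair} allows us to write $w=u+v$ and $w'=u'+v'$ in $\mb N$ with $n_i+u+u'=n_j+v+v'$. In $\kappa$ raise $A_i,A_j$ to $a=A_i+uq$, $b=A_j+vq$. In $\kappa'$ raise $A_i',A_j'$ to $a'=A_i'+u'q$, $b'=A_j'+v'q$. Then $a+a'=b+b'\equiv0$, so $(a,-b)\mapsto(-a',b')$ is an even link by (M1).

{\it Case 2: $U\triangle V=\{i\}$ and $G=\Sp_n$.} If $i\notin I_+$, one of $\mc X(U)$, $\mc X(V)$ again contains the other. Let $i\in I_+$. By Lemma~\ref{lem.oddlink} we may assume that the even number $l=n_i-w-w'$ is positive. By \eqref{eq.single} and \eqref{eq.parity} we have $l\le n_0-1$, so $c=lq/2\in\kappa$. Put $a=A_i-w'q$ and $a'=A_i'-wq$. Then $a+a'=2c$, and $c'=|a-a'|/2<q$ by \eqref{eq.close}. Hence $a,a'>0$. The set $K=\kappa\cup\{A_i'\}$ contains the first $n_i+1$ positive elements of class $i$, among them $a$, $a'$ and $c'$. So $K\sm\{a'\}$ and $K\sm\{a\}$ are linked by (M2). Their cores are $\kappa,\kappa'$ and their weights are $w,w'$.

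{\it Case 3: $U\triangle V=\{i\}\subseteq I_+$ and $G=\Ort_n$.} In $\kappa$ raise $A_i$ to $a=A_i+wq$, and in $\kappa'$ raise $A_i'$ to $a'=A_i'+w'q$. We have $n_0+1\preceq n_i+w+w'$, so $c=(a+a')/2$ is a hole in class $0$. Thus (M2) gives an even link, unless $0$ and $c'$ are also holes. In that event the type is $D$, no configuration meets class $0$, and $z^+=z^-$ for all $z$. Since $c'<q$ is a hole in class $i$, we have $n_i\le2$. Also $(n_i,w,w')\ne(2,0,0)$, as otherwise $c'=i$ would be a bead. By parity $n_i\preceq w+w'$, and Lemma~\ref{lem.oddlink} applies.

{\it Case 4: $U\triangle V=\{i\}$, $i\notin I_+$ and $G=\Ort_n$.} Here $\kappa=\kappa'$, $\sigma(U)=-\sigma(V)$ and $n_0+1\preceq w+w'$. If $n_0=-1$, then $z^+=z^-$ for all $z$, and $\mc X(U)$ meets $\mc X(V)$. Otherwise lower $w,w'$ by even numbers until $w+w'=n_0+1$. Put $l=|w-w'|$ and
$$z=(\kappa\cup\{(n_0+1)q/2\})\sm\{lq/2\}.$$
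This has core $\kappa$ and weight $\min(w,w')$. If $l=0$, then $z^+=z^-$ lies in $\mc X(U)\cap\mc X(V)$. If $l>0$, then $0$ is not a hole of $z$. Raising the largest element of $z$ outside class $0$ by $l$ steps is then an odd link by (M2), with $c'=lq/2$. The result has weight $\max(w,w')$. This proves the claim.

It remains to show that every $\mu\in\Lambda$ with the given levels lies in $\mc B(U(\mu))$. If $\mu=x^+$, then $\mu\in\mc X(U(\mu))$. Let $\mu=x^-\ne x^+$ and let $h$ be the least hole of $x$. If $h\in I\sm I_+$, then $U(\mu)=U(x)\cup\{h\}$, and again $\mu\in\mc X(U(\mu))$. Otherwise $\mu$ is adjacent to some $y^+\in\Lambda$ by Lemma~\ref{lem.sign}. So $\mu\in\mc B(U(y))$, and this block is $\mc B(U(\mu))$ by Proposition~\ref{prop.linkage} and the claim.
\end{proof}

\begin{rem}\label{rem.small}
Only a small part of $\Gamma$ is needed. For $\Sp_n$ send $U$ to $U_+$. For $\Ort_n$ send $U$ to $U_+$ if $\sigma(U)=+$, and to $U_+\cup\{\min(I\sm I_+)\}$ otherwise. This does not decrease $\omega$. Since $n_j=0$ for $j\in I\sm I_+$, each vertex is connected to its image, and joined vertices have equal or joined images. So the components can be computed in the subgraph on the images. The elements of $I_+$ lie in $p^{d(\lambda)}\Omega$, so $\#I_+\le\min(m,(p-1)/2)$.

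For example, take $\Sp_8$, $p=3$ and $r\ge4$ even. The partitions $(1^2)$ and $(3,1)$ are the cores $\kappa_\emptyset=\{1,2,4,5\}$ and $\kappa_{\{1\}}=\{1,2,4,7\}$, with $n_1=4$ and $n_0=1$. They are in the same block if and only if $\omega(\emptyset)+\omega(\{1\})\ge3$, that is, $r\ge10$. For $\Sp_2$ the graph is always connected, so the blocks of $S_0(2,r)$ are restrictions of blocks of $\SL_2$.
\end{rem}

\section{Characteristic two and the exceptional weights}\label{s.two}
For $p=2$ we take $\Ort_n$ to be the isometry group of a nondegenerate quadratic form, and define $S$ as before. Its component group is a $2$-group, so simple $G$-modules correspond to orbits of simple $G^\circ$-modules. They are labelled by the partitions with at most $m$ parts. For $p=2$ we let $\Lambda$ consist of those with $|\lambda|\preceq r$ if $n$ is even, and those with $|\lambda|\le r$ if $n$ is odd. These label the simple $S$-modules; for odd $n$ note that $E$ has a trivial submodule.

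We recall the theorem of \cite{Don1}; see also \cite[II.7.2]{Jan}. Take an irreducible root system with weight lattice $X$ and root lattice $Q$, and let $d$ be maximal with $\lambda+\rho\in p^dX$. Then the block of $\lambda$ for the group consists of the dominant $\mu$ with
\begin{equation}\label{eq.donkin}
\mu+\rho\in W(\lambda+\rho)+p^{d+1}Q.
\end{equation}
For $\SO_4$ one applies this to each factor $\SL_2$; the weight $\lambda+\rho=(a,b)$ has components $a+b$ and $a-b$. In type $D$ let $\bar\mu$ be $\mu$ with its $m$-th entry negated. In type $C$ put $\bar\mu=\mu$.

\begin{thm}\label{thm.two}\
\begin{enumerate}[{\rm(i)}]
\item If $G=\Ort_2$, then each block of $S$ has one simple module.
\item If $p=2$ and $n$ is odd, then $S$ has only one block.
\item Let $n$ be even and $G\ne\Ort_2$. Let $\lambda,\mu\in\Lambda$, and assume that $p=2$ or that $\lambda$ is exceptional. Then $\lambda$ and $\mu$ are in the same block of $S$ if and only if $\mu$ has at most $m$ parts and $\mu$ or $\bar\mu$ lies in the $G^\circ$-block of $\lambda$.
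\end{enumerate}
\end{thm}
\begin{proof}
If two simple $G$-modules have no common $G^\circ$-constituent, then $\Ext^1_G$ between them embeds in $\Ext^1_{G^\circ}$. This gives (i) for $p=2$, while for odd $p$ the group $\Ort_2$ is linearly reductive. It also gives the necessity in (iii). Here we use, for odd $p$, that the weights in the $\SO_4$-block of an exceptional weight all have nonzero last entry. So each of them belongs to just one simple $\Ort_4$-module.

(ii). Here $G=\SO_n$ and $E$ is a Weyl module. For $\lambda\in\Lambda$, the module $\Delta(\lambda)$ is a section of $E^{\otimes|\lambda|}\subseteq E^{\otimes r}$. By Lemma~\ref{lem.adjacent} it suffices to show that removing a box gives an adjacent weight for $B_m$. Let the entry $a$ of $\lambda+\rho$ be lowered by $1$ and put $c=a-\frac12\in\mb Z$. The short root contributes $\nu(2c)$ to \eqref{eq.jsf}. As in the proof of Lemma~\ref{lem.coeff}(iii), the only other possible contribution is $-\nu(c)$, from an entry $c'=\frac12$. The total is nonzero.

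(iii). Each block component of $E^{\otimes r}$ has a good filtration for $G^\circ$. So the composition factors of each induced module which occurs in $E^{\otimes r}$ belong to one block of $S$. By Lemma~\ref{lem.adjacent} it suffices to join $\lambda$ and $\mu$ within $\Lambda$ by adjacencies for $G^\circ$, ignoring the sign of the last entry. Thus we now apply Lemma~\ref{lem.coeff} to $C_m$ or $D_m$, with $Z$ the configuration itself.

First let $p=2$ and $G\ne\Ort_4$. Divide $\lambda+\rho$ and $\mu+\rho$ by $2^d$, with $d$ as in \eqref{eq.donkin}. A chain of adjacent weights can be multiplied back by $2^d$, and it stays in $\Lambda$ if the sum of the entries does not increase. We use the abacus with $q=2$. By Lemma~\ref{lem.coeff}(ii), the moves (M1) are still adjacencies.

In type $C$ some entry is now odd. Step (a) of Lemma~\ref{lem.reduce} puts all the weight on the odd runner. Lowering an odd bead $a$ to a hole $a-2$ has $c'=1$ and $t=\nu(c)>0$. By Lemma~\ref{lem.coeff}(iii) its coefficient is $\pm t$ or $\pm1$. So we can descend to the $2$-core, which by \eqref{eq.donkin} is the same for both weights.

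In type $D$ suppose first that the entries are integers. Then both parities occur. Step (a) and the move $(a,-b)\mapsto(a-2,-b+2)$, with $a+b$ odd, reduce the weight to at most $1$. Let $h\ge2$ be the least hole of the core. Raising its bead $h-2$ to $h$ has $c=h-1$ a bead and $c'=1$. The coefficient is $\pm\nu(2c)$ or $\pm2$. So again we can descend to the common $2$-core.

Next suppose that the entries lie in $\frac12+\mb Z$. The two runners form a single class, and $m\ge3$. Steps (a)--(c) of Lemma~\ref{lem.reduce} apply as in type $D$. The only move there which is not of the form (M1) lowers $a$ to $a-4$, with $c=a-2$ a bead, and its coefficient is $\pm(\nu(2)-\nu(2c))=\pm1$. We therefore descend to one of
$$z_j=\{\tfrac12,\tfrac32,\ldots,m+\tfrac12\}\sm\{m+\tfrac12-j\},\qquad0\le j\le3.$$
By Lemma~\ref{lem.coeff}(iii), two of these are adjacent if $c$ is an even integer and $c'$ belongs to both. This joins $z_0$ to $z_1$ and $z_2$ to $z_3$ for even $m$. It joins $z_0$ to $z_3$ and $z_1$ to $z_2$ for odd $m$. Give each entry the sign which puts it in $\frac12+2\mb Z$. By \eqref{eq.donkin}, the resulting sum modulo $4$ is constant on a $G^\circ$-block, and it distinguishes $z_0$ from $z_2$. So our two weights descend to equal or adjacent $z_j$.

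Finally let $G=\Ort_4$. Write the components of $\lambda+\rho$ as $(s,t)$. The Weyl module is the outer tensor product $\Delta(s-1)\otimes\Delta(t-1)$, and $|\lambda|=\max(s,t)-1$. By the case of $\Sp_2$, treated above and in Remark~\ref{rem.small}, $s$ is joined to the least element of its $\SL_2$-block through values $\preceq s$. The same holds for $t$. These chains stay in $\Lambda$, which completes the proof.
\end{proof}

\section{Comparison with the Brauer algebra and the group}\label{s.compare}
As in \cite{DT}, two partitions are said to be in the same block of $B_r(\delta)$ if their cell modules are. By \cite[Thm.~5.1]{DT}, for $m\ge r$ the partitions $\lambda,\mu$ are in the same block of $S_0(n,r)$ if and only if $\lambda',\mu'$ are in the same block of $B_r(-n)$. For $n>2r$ and $p$ odd, the block relations of $S_1(n,r)$ and $B_r(n)$ are equal.

\begin{cor}
Let $p$ be odd and let $n,r$ be arbitrary.
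\begin{enumerate}[{\rm(i)}]
\item The two statements above hold for all $\lambda,\mu\in\Lambda$ such that $\lambda$ is not exceptional and has depth $0$.
\item Put $r_0=(p-1)\binom{m+1}2+2p$. The symplectic statement holds for all $\lambda,\mu\in\Lambda$ if $r<r_0$. It fails for $r=r_0$.
\end{enumerate}
\end{cor}
\begin{proof}
(i). Take $q=p$. Replacing $n$ by $n+2p$ shifts all beads by $p$ and adds $2$ to every level. It does not change the types, the graph $\Gamma$ or the Brauer algebra. After enough repetitions we are in the stable range, and all elements of $\Lambda$ are non-exceptional of depth $0$. Now apply Theorem~\ref{thm.main} in both ranks.

(ii). The configurations of positive depth in $\Lambda$ are the $p(\zeta+\rho)$ with $p|\zeta|+(p-1)\binom{m+1}2\preceq r$. For $r<r_0$ there is at most one, so (i) suffices. For $r=r_0$ they correspond to the labels $\zeta$ of $S_0(n,2)$, and the correspondence preserves adjacency. The maximal label $(2)$ is adjacent to no other, because $\nabla(2)=S^2E$ is simple. Depth is constant on blocks, so $\zeta=(2)$ and $\zeta=\emptyset$ give different blocks of $S_0(n,r_0)$. But the two partitions have the same $p$-core. So their transposes lie in one block of $B_{r_0}(-n)$, by Theorem~\ref{thm.main} in the stable range.
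\end{proof}

We say that a block of $\Sp_n$ {\it splits in degree $r$} if it meets more than one block of $S_0(n,r)$. This is the phenomenon found in \cite{DeV}.

\begin{cor}\
\begin{enumerate}[{\rm(i)}]
\item If $p=2$ or $m=1$, then no block of $\Sp_{2m}$ splits in any degree.
\item Let $p$ be odd and $m\ge2$. Then a block of $\Sp_{2m}$ meets at most $2^{\min(m,(p-1)/2)}$ blocks of $S_0(2m,r)$, and there are infinitely many degrees in which some block splits.
\item For odd $p$, some block of $\Sp_4$ splits in degree $r$ if and only if $r$ is even and $(p+2)p^d\le r+3<3p^{d+1}$ for some $d\ge0$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) is contained in Theorem~\ref{thm.two} and Remark~\ref{rem.small}. Let $p$ be odd. For fixed levels, $\Gamma$ is connected when $r$ is large. So the blocks of the group are given by the depth, the levels and the parity of the size. Remark~\ref{rem.small} now gives the bound in (ii).

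For any $d$ take $q=p^{d+1}$ and place all $m$ beads in the class $i=p^d$. Then $n_i-n_0=m-1$. If $m$ is even and $r=|\kappa_{\{i\}}|$, then $\omega(\emptyset)=\omega(\{i\})=0$. If $m$ is odd and $r=|\kappa_\emptyset|+q$, then these numbers are $1$ and $0$. In both cases \eqref{eq.single} fails, so the block splits.

Let $m=2$. If all $n_i$, $i\in I$, are at most $1$, then the subgraph of Remark~\ref{rem.small} is complete. Otherwise $I_+=\{i\}$, $n_i=2$, $n_0=1$, $\gamma_i=2i$ and $|\kappa_\emptyset|=q-3$. The subgraph is then disconnected exactly when $\omega(\emptyset)=\omega(\{i\})=0$. This means that $r$ is even and $q+2i\le r+3<3q$. The least possible value of $i$ is $p^d$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AR} A.~M.~Adamovich, G.~L.~Rybnikov, {\it Tilting modules for classical groups and Howe duality in positive characteristic}, Transform. Groups {\bf1} (1996), 1--34.
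\bibitem{BT} E.~Bodish, D.~Tubbenhauer, {\it Orthogonal webs and semisimplification}, Comb. Theory {\bf5} (2025), no.~3, Paper 12; arXiv:2401.00704.
\bibitem{CdVM} A.~Cox, M.~De Visscher, P.~Martin, {\it A geometric characterisation of the blocks of the Brauer algebra}, J. London Math. Soc. {\bf80} (2009), 471--494.
\bibitem{DeV} M.~De Visscher, {\it On the blocks of semisimple algebraic groups and associated generalized Schur algebras}, J. Algebra {\bf319} (2008), 952--965.
\bibitem{Don1} S.~Donkin, {\it The blocks of a semisimple algebraic group}, J. Algebra {\bf67} (1980), 36--53.
\bibitem{Don2} S.~Donkin, {\it On Schur algebras and related algebras IV. The blocks of the Schur algebras}, J. Algebra {\bf168} (1994), 400--429.
\bibitem{Don3} S.~Donkin, {\it The $q$-Schur algebra}, LMS Lecture Note Series 253, Cambridge University Press, 1998.
\bibitem{DT} S.~Donkin, R.~Tange, {\it The Brauer algebra and the symplectic Schur algebra}, Math. Z. {\bf265} (2010), 187--219; arXiv:0806.4500.
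\bibitem{DH} S.~Doty, J.~Hu, {\it Schur--Weyl duality for orthogonal groups}, Proc. London Math. Soc. {\bf98} (2009), 679--713.
\bibitem{JK} G.~James, A.~Kerber, {\it The representation theory of the symmetric group}, Addison-Wesley, 1981.
\bibitem{Jan} J.~C.~Jantzen, {\it Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.
\bibitem{King} O.~King, {\it The blocks of the Brauer algebra in characteristic $p$}, arXiv:1211.6303.
\bibitem{LT} H.~Li, R.~Tange, {\it A combinatorial translation principle and diagram combinatorics for the symplectic group}, arXiv:2011.03606.
\bibitem{LM} S.~Lyle, A.~Mathas, {\it Blocks of cyclotomic Hecke algebras}, Adv. Math. {\bf216} (2007), 854--878.
\bibitem{MS} A.~Mathas, M.~Soriano, {\it Blocks of the truncated $q$-Schur algebras of type $A$}, arXiv:1304.3995.
\bibitem{McN} G.~J.~McNinch, {\it Filtrations and positive characteristic Howe duality}, Math. Z. {\bf235} (2000), 651--685.
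\end{thebibliography}

\end{document}
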